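\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\WAS}{\mathrm{WAS}}
\newcommand{\EWAS}{\mathrm{EWAS}}

\title[Periodic chord lengths and asymptotic symmetry]
{Periodic Chord Lengths and Asymptotic Symmetry of Quasisymmetric Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuzaki and Tao proved that asymptotic symmetry ($\AS$), weak asymptotic symmetry ($\WAS$), and its equidistant form ($\EWAS$) are equivalent for quasisymmetric embeddings of $\R$ into $\C$. Their proofs rest on a classification theorem of McKemie and Vaaler. We give a short self-contained proof, which needs only the triangle inequality, the Arzel\`a--Ascoli theorem, and the description of the isometries of the plane. The main step compares two periodic functions with nearby periods. We also recover their theorems on quasilines and bounded quasicircles by a single argument without quasiconformal extension.
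\end{abstract}

\maketitle

\section{Introduction}

We write $|x-y|$ for the distance in any metric space. An embedding $h\colon X\to Y$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\begin{equation}\label{eq:QS}
 |h(a)-h(x)|\le\eta\!\left(\frac{|a-x|}{|b-x|}\right)|h(b)-h(x)|
\end{equation}
for all distinct $a,b,x\in X$. We may assume that $\eta(1)\ge1$, so that \eqref{eq:QS} holds whenever $b\ne x$. This definition is due to Tukia and V\"ais\"al\"a \cite{TV}, and has its origin in the work of Beurling and Ahlfors \cite{BA}.

The image of a quasisymmetric embedding of $\R$ into $\C$ is a \emph{quasiline}, and that of the unit circle $\mathbb S$ is a \emph{bounded quasicircle}. For points $a,b$ on such a curve $\Gamma$, let $\Gamma[a,b]$ be the arc between them that is bounded (for a quasiline) or has the smaller diameter (for a bounded quasicircle). As in Pommerenke \cite{P}, we call $\Gamma$ \emph{asymptotically conformal} if
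\begin{equation}\label{eq:AC}
 \max_{w\in\Gamma[a,b]}\frac{|a-w|+|w-b|}{|a-b|}\to1
 \qquad\text{uniformly as } |a-b|\to0.
\end{equation}

Following Brania and Yang \cite{BY}, an embedding $h$ is \emph{asymptotically symmetric} ($\AS$) if for all $\varepsilon,t>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:AS}
 |a-x|\le t|b-x|\quad\implies\quad |h(a)-h(x)|\le(1+\varepsilon)t\,|h(b)-h(x)|
\end{equation}
for all distinct $a,b,x$ with $\diam\{a,b,x\}\le\delta$. It is \emph{weakly asymptotically symmetric} ($\WAS$) if this holds for $t=1$. It is \emph{equidistant weakly asymptotically symmetric} ($\EWAS$) if this holds for $t=1$ and for the triples with $|a-x|=|b-x|$; see \cite{MT}. Since $a$ and $b$ can be exchanged, $\EWAS$ is a two-sided condition. It says that $|h(a)-h(x)|/|h(b)-h(x)|\to1$ uniformly as such triples shrink. Clearly,
\[
 \AS\implies\WAS\implies\EWAS.
\]

For self-homeomorphisms of $\R$ and $\mathbb S$, the last condition was studied by Carleson \cite{Car} and by Gardiner and Sullivan \cite{GS}. Brania and Yang showed that $\WAS$ implies $\AS$ for self-homeomorphisms of $\mathbb S$, and asked what happens for other curves. The main theorem of Matsuzaki and Tao \cite[Theorem~1.1]{MT} settles the case of the real line.

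\begin{theorem}\label{thm:main}
For a quasisymmetric embedding $f\colon\R\to\C$, the conditions $\AS$, $\WAS$, and $\EWAS$ are equivalent.
\end{theorem}

Two proofs are given in \cite{MT}. One goes through Tukia's quasiconformal extension \cite{Tukia}, and the shorter one \cite[Section~3.3]{MT} stays on the line. Both rescale $f$ and obtain a limit $g$ with
\begin{equation}\label{eq:iso}
 |g(x+s)-g(x)|=|g(x)-g(x-s)|\qquad(x,s\in\R).
\end{equation}
The difficulty is to show that $g$ is affine. For this, both proofs quote the classification of the continuous solutions $g\colon\R\to\C$ of \eqref{eq:iso}, which is the subject of a paper of McKemie and Vaaler \cite{MV}.

We keep the rescaling and replace the quoted classification by two short paragraphs. Equation \eqref{eq:iso} says that the chord length $d_s(x)=|g(x+s)-g(x)|$ has period $s$ in $x$. The functions $d_s$ and $d_{s+t/n}$ are uniformly close when $n$ is large, yet after $n$ periods they are out of step by exactly $t$. This forces $d_s$ to be constant (Lemma~\ref{lem:chord}). The curve can therefore be slid along itself by rigid motions, and these are translations because the curve tends to infinity (Proposition~\ref{prop:rigid}).

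The remaining equivalences in \cite{MT} follow from the same proposition. The next two statements are \cite[Theorems~1.2--1.4]{MT} and \cite[Theorem~4.1]{MT}, respectively.

\begin{theorem}\label{thm:lines}
Let $h\colon\Gamma_1\to\Gamma_2$ be a quasisymmetric homeomorphism of quasilines. The conditions $\AS$, $\WAS$, and $\EWAS$ are equivalent for $h$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma_2=\R$;
\item $\Gamma_1$ is asymptotically conformal;
\item $\Gamma_2$ is asymptotically conformal and $h$ is uniformly continuous.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:circles}
The three conditions are also equivalent for a quasisymmetric homeomorphism $h\colon\Gamma_1\to\Gamma_2$ of bounded quasicircles, provided that $\Gamma_1$ or $\Gamma_2$ is asymptotically conformal.
\end{theorem}

Several ingredients are taken from earlier work. The rescaling argument comes from \cite{MT}, as do the flattening of asymptotically conformal curves and the use of the intermediate value theorem in Section~\ref{sec:other}. The compactness of normalized quasisymmetric maps goes back to \cite{TV}. Curves whose chord lengths depend only on the parameter increment are the screw lines of von Neumann and Schoenberg \cite{vNS}, and their description as orbits of rigid motions is classical; see also \cite{Tingley,Heitzig}. The statement of Proposition~\ref{prop:rigid} is a case of \cite[Theorem~1]{MV}. Our proof of it has not been compared with the one in \cite{MV}, and we claim no priority for any step that the two may share. What we offer is the short route to Theorem~\ref{thm:main} through Lemma~\ref{lem:chord}, and a common treatment of the other cases. No result from these papers is assumed in the proofs.

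Section~\ref{sec:prelim} recalls two standard facts with their proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:lines} and~\ref{thm:circles} in Section~\ref{sec:other}.

\section{Preliminary results}\label{sec:prelim}

We call a map $g\colon\R\to\C$ \emph{normalized} if $g(0)=0$ and $g(1)=1$.

\begin{lemma}\label{lem:compact}
Every sequence of normalized $\eta$-quasisymmetric embeddings $g_n\colon\R\to\C$ has a locally uniformly convergent subsequence. The limit $g$ is continuous, injective, and normalized, and $|g(u)|\to\infty$ as $|u|\to\infty$.
\end{lemma}

\begin{proof}
Taking $x=0$ in \eqref{eq:QS}, we have
\begin{equation}\label{eq:growth}
 \frac1{\eta(1/|u|)}\le|g_n(u)|\le\eta(|u|)\qquad(u\ne0).
\end{equation}
Taking $x=u$ and $b\in\{0,1\}$ with $|b-u|\ge1/2$, we then have
\[
 |g_n(v)-g_n(u)|\le\eta(2|v-u|)\bigl(1+\eta(|u|)\bigr).
\]
Thus the Arzel\`a--Ascoli theorem applies. The limit $g$ inherits \eqref{eq:growth}, so it tends to infinity. It also inherits \eqref{eq:QS}, by which $g(b)=g(x)$ with $b\ne x$ would make $g$ constant.
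\end{proof}

\begin{lemma}\label{lem:isometry}
A distance-preserving map $T$ from a subset of $\C$ into $\C$ extends to an isometry of $\C$.
\end{lemma}

\begin{proof}
We may assume that the subset has at least two points. Choose coordinates in the source and the target, with the same unit of length, so that $T$ fixes $0$ and $1$. Then $T(z)\in\{z,\bar z\}$ for each $z$. Since $|z-\bar w|\ne|z-w|$ for nonreal $z$ and $w$, the same alternative holds for all $z$.
\end{proof}

\section{Chord lengths and proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Periodic chord lengths are constant}

The key lemma holds in any metric space.

\begin{lemma}\label{lem:chord}
If a continuous map $g$ of $\R$ into a metric space satisfies \eqref{eq:iso}, then
\[
 d_s(x)\coloneqq|g(x+s)-g(x)|
\]
does not depend on $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, each $d_s$ has period $s$. In particular, for $\delta>0$, the function $d_\delta$ takes all its values on $[0,\delta]$, so it is bounded by $\omega(\delta)\coloneqq\diam g([0,2\delta])$. The triangle inequality gives
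\begin{equation}\label{eq:close}
 |d_{s+\delta}(x)-d_s(x)|\le d_\delta(x+s)\le\omega(\delta)\qquad(x,s\in\R).
\end{equation}
Fix $x,s\in\R$ and $t>0$. For a positive integer $n$, put $\delta=t/n$ and
\[
 y=(x+t)+ns=x+n(s+\delta).
\]
Periodicity gives $d_s(y)=d_s(x+t)$ and $d_{s+\delta}(y)=d_{s+\delta}(x)$. Applying \eqref{eq:close} at $y$ and at $x$, we obtain
\[
 |d_s(x+t)-d_s(x)|\le|d_s(y)-d_{s+\delta}(y)|+|d_{s+\delta}(x)-d_s(x)|\le2\omega(t/n).
\]
The right side tends to $0$ as $n\to\infty$, because $g$ is continuous at $0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $g\colon\R\to\C$ be continuous and normalized, with $|g(x)|\to\infty$ as $|x|\to\infty$. If $g$ satisfies \eqref{eq:iso}, then $g=\id_\R$.
\end{proposition}

\begin{proof}
Fix $t\ne0$. By Lemma~\ref{lem:chord}, the rule $g(x)\mapsto g(x+t/2)$ is a well-defined distance-preserving map on $g(\R)$. Extend it to an isometry $T$ of $\C$ by Lemma~\ref{lem:isometry}. Then $T^2$ preserves orientation, so it is a rotation or a translation. The orbit $T^{2n}(0)=g(nt)$ is unbounded, so $T^2$ is the translation by $g(t)$. Hence
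\[
 g(x+t)=g(x)+g(t)\qquad(x,t\in\R).
\]
A continuous additive function with $g(1)=1$ is the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to show that $\EWAS$ implies $\AS$. Let $f$ be $\eta$-quasisymmetric and $\EWAS$, and suppose that, for some $\varepsilon,t>0$, condition \eqref{eq:AS} fails on triples $a_n,b_n,x_n$ whose diameters tend to $0$. Put
\[
 s_n=b_n-x_n,\qquad u_n=\frac{a_n-x_n}{s_n},\qquad
 g_n(u)=\frac{f(x_n+s_nu)-f(x_n)}{f(b_n)-f(x_n)}.
\]
The failure of \eqref{eq:AS} reads
\begin{equation}\label{eq:fail}
 |u_n|\le t,\qquad |g_n(u_n)|>(1+\varepsilon)t.
\end{equation}
The maps $g_n$ are normalized and $\eta$-quasisymmetric, so we may assume that they converge to a map $g$ as in Lemma~\ref{lem:compact}. For fixed $u$ and $s\ne0$, the two points $x_n+s_n(u\pm s)$ lie at the same distance $|s_ns|\to0$ from $x_n+s_nu$. Hence $\EWAS$ gives
\[
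 \frac{|g_n(u+s)-g_n(u)|}{|g_n(u-s)-g_n(u)|}\to1,
\]
and $g$ satisfies \eqref{eq:iso}. By Proposition~\ref{prop:rigid}, $g_n\to\id_\R$ uniformly on $[-t,t]$. This contradicts \eqref{eq:fail}.\qed

\begin{remark}
Although it is not needed here, the full classification in \cite{MV} follows as well. Let $g\colon\R\to\C$ be any nonconstant continuous solution of \eqref{eq:iso}. The isometry $T^2$ above gives $g(x+t)=\lambda_tg(x)+\mu_t$ with $|\lambda_t|=1$. If every $\lambda_t$ equals $1$, then $g$ is affine. If $\lambda_\tau\ne1$, add a constant to $g$ so that $\mu_\tau=0$. Computing $g(x+t+\tau)$ in two ways gives $\lambda_\tau\mu_t=\mu_t$, so $\mu_t=0$ for every $t$. Then $g(0)\ne0$ and $g/g(0)$ is a continuous character of $\R$, that is, $g(x)=g(0)e^{i\theta x}$ with $\theta\in\R$.
\end{remark}

\section{Proof of the other theorems}\label{sec:other}

We now rescale the two curves over a common parameter. The roles of the source and the target then become symmetric, and all cases can be treated together.

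\subsection{Proof of Theorem~\ref{thm:lines}}

Let $h$ be $\EWAS$, and suppose that, for some $\varepsilon,t>0$, condition \eqref{eq:AS} fails on triples $a_n,b_n,x_n\in\Gamma_1$ whose diameters tend to $0$. Take a quasisymmetric parametrization $\gamma\colon\R\to\Gamma_1$, and choose $\eta$ so that both $\gamma$ and $h\circ\gamma$ are $\eta$-quasisymmetric. Choose $\xi_n,s_n,u_n\in\R$ so that $\gamma_n(u)=\gamma(\xi_n+s_nu)$ sends $0,1,u_n$ to $x_n,b_n,a_n$, and put
\[
 p_n=\frac{\gamma_n-x_n}{b_n-x_n},\qquad
 q_n=\frac{h\circ\gamma_n-h(x_n)}{h(b_n)-h(x_n)}.
\]
These maps are normalized and $\eta$-quasisymmetric, with $|p_n(u_n)|\le t$ and $|q_n(u_n)|>(1+\varepsilon)t$. The lower bound in \eqref{eq:growth} for $p_n$ shows that $u_n$ is bounded. By Lemma~\ref{lem:compact}, we may assume that $p_n\to p$ and $q_n\to q$ locally uniformly, and that $u_n\to u_*$. Then $|p(u_*)|<|q(u_*)|$. We obtain a contradiction by proving that $p=q$. Note that the upper bound in \eqref{eq:growth} gives, for each $R>0$,
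\begin{equation}\label{eq:shrink}
 \diam\gamma_n([-R,R])\le2\eta(R)\,|b_n-x_n|\to0.
\end{equation}

First, one of $p$ and $q$ is real-valued. In case (a), this is clear for $q$. In case (b), \eqref{eq:shrink} and \eqref{eq:AC} yield
\[
 |p(u)-p(v)|+|p(v)-p(w)|=|p(u)-p(w)|\qquad(u<v<w).
\]
Thus any three points of $p(\R)$ are collinear, and $p(\R)\subset\R$ by the normalization. In case (c), uniform continuity shows that the arcs $h(\gamma_n([-R,R]))$ also shrink, and the same argument applies to $q$. Let $\varphi$ be one of $p,q$ that is real-valued, and let $\psi$ be the other. By the properties listed in Lemma~\ref{lem:compact}, $\varphi$ is an increasing homeomorphism of $\R$ onto itself.

Next, for any $u<v$ there is $w>v$ such that
\begin{equation}\label{eq:both}
 |p(w)-p(v)|=|p(u)-p(v)|,\qquad |q(w)-q(v)|=|q(u)-q(v)|.
\end{equation}
Indeed, choose $R>v$ with $|p(R)-p(v)|>|p(u)-p(v)|$. For large $n$, the intermediate value theorem provides $w_n\in(v,R)$ with $|p_n(w_n)-p_n(v)|=|p_n(u)-p_n(v)|$. The points $\gamma_n(w_n)$ and $\gamma_n(u)$ are then equidistant from $\gamma_n(v)$, and this triple shrinks by \eqref{eq:shrink}. Hence $\EWAS$ gives $|q_n(w_n)-q_n(v)|/|q_n(u)-q_n(v)|\to1$. Any accumulation point $w$ of $w_n$ satisfies \eqref{eq:both}, and $w\ne v$ because $p$ is injective.

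Finally, given $x\in\R$ and $s>0$, apply \eqref{eq:both} with $u=\varphi^{-1}(x-s)$ and $v=\varphi^{-1}(x)$. The equation for $\varphi$ says that $\varphi(w)=x+s$. The equation for $\psi$ is then \eqref{eq:iso} for $g=\psi\circ\varphi^{-1}$. This map is continuous and normalized, and it tends to infinity. Proposition~\ref{prop:rigid} gives $g=\id_\R$, that is, $p=q$.\qed

\subsection{The compact setting}

For bounded quasicircles, only the parametrization has to be changed.

\begin{proof}[Proof of Theorem~\ref{thm:circles}]
Take a quasisymmetric homeomorphism $\sigma\colon\mathbb S\to\Gamma_1$, and repeat the preceding proof with $\gamma(\xi)=\sigma(e^{i\xi})$. The map $\xi\mapsto e^{i\xi}$ is $\pi/2$-bi-Lipschitz on every interval of length $\pi$, so $\gamma$ and $h\circ\gamma$ are $\eta$-quasisymmetric on all such intervals with a single $\eta$. As $\sigma^{-1}$ is uniformly continuous, we can choose the parameters so that $s_n\to0$ and $s_nu_n\to0$. Then $p_n$ and $q_n$ are $\eta$-quasisymmetric on $[-R_n,R_n]$, where $R_n=\pi/(2|s_n|)\to\infty$, and this interval contains $0,1,u_n$ for large $n$. The proof of Lemma~\ref{lem:compact} applies unchanged and gives limits $p,q$ defined on $\R$.

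The map $h$ is uniformly continuous by compactness, so the arcs in \eqref{eq:shrink} and their images under $h$ shrink. For large $n$, each of their subarcs is therefore the arc of smaller diameter between its endpoints, and \eqref{eq:AC} applies to it on whichever curve is asymptotically conformal. The rest of the proof is that of case (b) or case (c).
\end{proof}

\end{document}
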